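\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\AA{\mathbb A}
\def\PP{\mathbb P}
\def\U{\mathcal U}
\def\M{\mathcal M}
\def\G{\mathcal G}
\def\DCF{\operatorname{DCF}}
\def\SL{\operatorname{SL}}
\def\tr{\operatorname{tr}}
\def\trdeg{\operatorname{trdeg}}
\def\diag{\operatorname{diag}}
\def\alg{\operatorname{alg}}
\def\tp{\operatorname{tp}}

\title{The general Garnier system is strongly minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Garnier system in any number $N$ of variables is proved to be strongly minimal and geometrically trivial, under explicit conditions on its exponents.
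In particular it is irreducible in the sense of Painlev\'e and Umemura.
If, in addition, $N\geq 2$ and at most one exponent is half an odd integer, then distinct transcendental solutions are algebraically independent.
The same holds for the ordinary differential equation obtained by restricting to a general line.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In~\cite{garnier}, looking for equations of higher order that behave like those of Painlev\'e, Garnier extended the sixth Painlev\'e equation to a system in $N$ independent variables.
The irreducibility problem asks whether its solutions are really new, or whether they can be built from solutions of linear equations, abelian functions, and solutions of equations of lower order.

We use Schlesinger's form of the system, which differs from Garnier's by an algebraic change of variables~\cite[Chapter~3]{iksy}.
Let $n=N+3$, fix {\em exponents} $\theta\in\CC^n$, and put $t_{N+1}=0$ and $t_{N+2}=1$.
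The unknowns are $2\times 2$ matrices $A_1,\dots,A_n$ with sum zero, where $A_i$ has eigenvalues $\pm\theta_i/2$, and the equations are
\begin{equation}
\label{schlesinger}
\frac{\partial A_i}{\partial t_j}=\frac{[A_j,A_i]}{t_j-t_i}\quad(i<n,\ i\neq j),
\qquad
\frac{\partial A_n}{\partial t_j}=0,
\end{equation}
for $j=1,\dots,N$.
Tuples are taken up to simultaneous conjugation.
So a solution is a point of an affine variety $V$ of dimension $2N$, with coordinates $\tr(A_iA_j)$ and $\tr(A_iA_jA_k)$.
We write $\G(\theta)$ for this system over $K:=\CC(t_1,\dots,t_N)$, and call a solution {\em transcendental} if it is not algebraic over $K$.
The exponents are {\em nonspecial} if no $\theta_i$ is an integer and no sum $\pm\theta_1\pm\dots\pm\theta_n$ is an even integer.
The model-theoretic properties at stake can be put as follows:

\begin{definition}
The system $\G(\theta)$ is {\em strongly minimal} if $\trdeg(L(y)/L)$ is $0$ or $2N$ for every differential field $L\supseteq K$ and every solution $y$ in an extension of~$L$.
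Solutions $y_1,\dots,y_m$ are {\em independent} if $\trdeg(K(y_1,\dots,y_m)/K)=2Nm$.
A strongly minimal system is {\em geometrically trivial} if pairwise independent solutions are always independent.
\end{definition}

Much is known when $N=1$.
Strong minimality for nonspecial exponents comes from the work of Watanabe~\cite{watanabe}.
For generic exponents, geometric triviality was proved by Nagloo and Pillay~\cite{np}, and the independence of distinct solutions by Nagloo~\cite{nagloo}.
Cantat and Loray~\cite{cl} obtained irreducibility in the sense of Malgrange from the dynamics of the monodromy, and Freitag and Nagloo~\cite{fn} reproved irreducibility using the work of Freitag, Jaoui and Moosa.
For $N\geq 2$, classical solutions at special exponents were studied in~\cite{ok,mazzocco}, and algebraic solutions in, for example,~\cite{lll}.
But, as far as we know, strong minimality has not been established for any $\theta$ once $N\geq 2$.
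Here we prove it for all $N$:

\begin{theorem*}
Suppose $\theta$ is nonspecial and at most three of the $\theta_i$ lie in $\frac12+\ZZ$.
Then $\G(\theta)$ is strongly minimal and geometrically trivial.
Moreover, if $N\geq 2$ and at most one $\theta_i$ lies in $\frac12+\ZZ$, then any number of distinct transcendental solutions are independent.
\end{theorem*}

Neither ``three'' nor ``one'' can be increased when $N\geq2$; see Section~\ref{hypotheses}.

One step of the proof uses the paper~\cite{fjm} of Freitag, Jaoui and Moosa, which builds on~\cite{fm,c3c2}.
Minimality can fail over an arbitrary differential field, on which there is no monodromy to work with.
They show that either the failure is visible over a single solution, or else the binding group is $2$-transitive, in which case Knop's classification~\cite{knop} provides a line through any two solutions.
In both cases the parameters are solutions, and we can specialise them to periodic points of a Dehn twist.
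The twist then preserves the offending subvariety, and this leads to a contradiction.

That a Dehn twist can be traded for a Hamiltonian flow is an idea of Goldman~\cite{goldman97}, used also in~\cite{gx,cl}.
Golsefidy and Tamam~\cite{gt} use Dehn twists to describe the Zariski closures of mapping class group orbits in character varieties.
The subvarieties that we meet are only analytic in trace coordinates, and we make up for this with Liouville's theorem.

\begin{remark}
The Theorem settles the irreducibility problem for these exponents.
Suppose $K=L_0\subseteq\dots\subseteq L_r$ is a tower of differential fields in which each step is strongly normal or has transcendence degree less than $2N$.
Then no transcendental solution is algebraic over $L_r$.
Steps of the second kind are handled by strong minimality, and those of the first kind by the fact that a trivial minimal type is orthogonal to the constants.
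So Garnier systems in fewer variables, and Painlev\'e transcendents when $N\geq 2$, are of no help in solving $\G(\theta)$.
\end{remark}

\bigskip
\section{The proof}

\noindent
Throughout this section $\theta$ satisfies the hypotheses of the first clause of the Theorem.
Put $a_i:=2\cos\pi\theta_i$, so that $a_i\neq\pm2$ and at most three of the $a_i$ vanish.
Let $B$ be the variety of those $(t_1,\dots,t_N)$ for which $t_1,\dots,t_{n-1}$ are distinct, and set $t_n=\infty$.
Then $\Gamma:=\pi_1(B)$ is the pure mapping class group of the sphere with $n$ punctures.
The fundamental group of that punctured sphere is generated by loops $g_1,\dots,g_n$ about the punctures, with $g_1\cdots g_n=1$.
Let $X$ be the variety of conjugacy classes of its representations $\rho$ in $\SL_2(\CC)$ for which each $R_i:=\rho(g_i)$ has trace $a_i$.
As $\theta$ is nonspecial, all of these are irreducible.

We need the Riemann--Hilbert correspondence in the form proved by Inaba, Iwasaki and Saito~\cite{iis}; see also~\cite{inaba}.

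\begin{fact}
\label{rh}
The variety $X$ is smooth, affine and irreducible of dimension $2N$.
There is a smooth family $\M\to B$ whose fibre $M_t$ is the moduli space of trace-free rank two connections on $\PP^1$ with simple poles at the $t_i$ and residual eigenvalues $\pm\theta_i/2$.
The connections on the trivial bundle form an open subset $V\times B$.
Monodromy gives a $\Gamma$-equivariant biholomorphism between the pullback of $\M$ to the universal cover $\widetilde B$ and $X\times\widetilde B$.
The sets $\{x\}\times\widetilde B$ descend to the leaves of an algebraic foliation of $\M$, which on $V\times B$ is given by~\eqref{schlesinger}.
\end{fact}

So we may identify $X$, as a complex manifold, with a fibre $M:=M_t$.
The two algebraic structures differ, and the letter used will indicate which one is meant.

Note that $X$ is simply connected, because $M$ has a Zariski open subset isomorphic to $\AA^{2N}$.
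Indeed, let $\ell_i\in\PP^1$ be the eigenline of $A_i$ for $\theta_i/2$.
Consider the open subset of $V$ on which we can normalise $(\ell_{n-2},\ell_{n-1},\ell_n)=(0,1,\infty)$ and have $\ell_i\neq\infty$ for $i\leq N$.
Each of $A_1,\dots,A_N$ ranges over an affine plane.
Each of the last three matrices ranges over an affine line directed by a nilpotent, and these three nilpotents form a basis of $\mathfrak{sl}_2$.
So the last three matrices are determined by $\sum A_i=0$.

We work in a saturated model $\U\supseteq K$ of $\DCF_{0,N}$, the theory of differentially closed fields with $N$ commuting derivations.
Let $S$ be the definable set of $\U$-points of the generic fibre of $\M$ that are horizontal for the foliation.
It contains the solutions of $\G(\theta)$, and we prove the Theorem for all of $S$.

The locus over $K^{\alg}$ of a tuple $y\in S^k$ is an irreducible subvariety stable under the derivations.
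It determines $\tp(y/K^{\alg})$, and every such subvariety is the locus of some tuple.
Spread the locus out over a connected finite \'etale cover $B'$ of a dense open subset of $B$.
We obtain a closed subvariety $\mathcal Z$ of the $k$th fibre power of $\M\times_BB'$ that is a union of leaves.
By Fact~\ref{rh}, it is analytically a product locally over $B'$.
Let $Z(y)\subseteq M^k$ be its fibre at a general point of $B'$.
Then:
\begin{itemize}
\item[(i)]
$Z(y)$ is an irreducible closed subvariety, and its projection to any set of coordinates has dimension equal to the transcendence degree over $K$ of the corresponding subtuple of $y$;
\item[(ii)]
$Z(y)$ is stable under a subgroup of finite index in $\Gamma$, namely the image of $\pi_1(B')$.
\end{itemize}

Next we describe the action of $\Gamma$.
The Hurwitz moves replace two adjacent entries $(g,h)$ of a tuple by $(h,h^{-1}gh)$ or by $(ghg^{-1},g)$.

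\begin{definition}
A {\em basis} is a tuple obtained from $(g_1,\dots,g_n)$ by Hurwitz moves.
Whenever we choose a basis we again call it $(g_1,\dots,g_n)$, and renumber the $a_i$ and $R_i$ to match.
A {\em simple loop} is the conjugacy class of $g_1\cdots g_l$ for some basis and some $2\leq l\leq n-2$.
\end{definition}

A cyclic permutation of a basis is a basis.
For $i<j<k$, both $(g_i,g_j)$ and $(g_i,g_j,g_k)$ are the beginnings of bases.
We write $f(g)$, or $f_g$, for the function $\rho\mapsto\tr\rho(g)$ on $X$.

Let $\gamma=g_1\cdots g_l$ be a simple loop.
The Dehn twist $\tau_\gamma\in\Gamma$, suitably oriented, conjugates $R_1,\dots,R_l$ by $\rho(\gamma)$ and fixes the other $R_i$.
If $f_\gamma(\rho)\neq\pm2$, we normalise $\rho(\gamma)=\diag(\lambda,\lambda^{-1})$.
For $s\in\CC^*$, let $\rho_s$ be obtained by conjugating $R_1,\dots,R_l$ by $\diag(s,1)$.
Thus $\tau_\gamma(\rho_s)=\rho_{\lambda^2s}$.
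Suppose $Q$ is a noncommutative polynomial in $R_1,\dots,R_l$, and $Q'$ is one in the remaining $R_i$.
The value of $\tr(QQ')$ at $\rho_s$ is then
\begin{equation}
\label{laurent}
Q_{11}Q'_{11}+Q_{22}Q'_{22}+s\,Q_{12}Q'_{21}+s^{-1}Q_{21}Q'_{12}.
\end{equation}

\begin{fact}
\label{traces}
\begin{itemize}
\item[(a)]
The functions $f(g_ig_j)$ and $f(g_ig_jg_k)$, for $i<j<k<n$ and $i<j<n$ respectively ordered in this way, generate $\CC[X]$.
This ring is integral over the subring generated by the $f(g_ig_j)$ with $i<j<n$.
\item[(b)]
The functions $f(g_1\cdots g_l)$, for $2\leq l\leq n-2$, are algebraically independent.
\item[(c)]
There is a holomorphic symplectic form on $X$ such that, for each simple loop $\gamma$, the Hamiltonian vector field $\xi_\gamma$ of $f_\gamma$ is a nonzero multiple of $\frac{d}{ds}\rho_s|_{s=1}$ wherever $f_\gamma\neq\pm2$.
\end{itemize}
\end{fact}

Part~(a) goes back to Vogt and Fricke; see~\cite{goldman09}.
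For~(b), prescribe general traces on these loops, realise them on each pair of pants, and glue.
Part~(c) is Goldman's description of the twist flows~\cite{goldman86,goldman97}; see~\cite{ghjw} for the symplectic form in the presence of punctures.

Let $I_0$ be the set of numbers $\lambda+\lambda^{-1}$ where $\lambda\neq\pm1$ is a root of unity, and let $I_1:=(-2,2)\setminus I_0$.
Both are dense in $(-2,2)$.
If $f_\gamma(\rho)\in I_0$ then $\rho$ is periodic under $\tau_\gamma$.
If $f_\gamma(\rho)\in I_1$ then the orbit of $\rho$ under any nonzero power of $\tau_\gamma$ has closure $\{\rho_s:|s|=1\}$.
The following lemma says that there are enough points of both kinds.

\begin{lemma}
\label{liouville}
Suppose $h$ is a nonconstant holomorphic function on a smooth irreducible algebraic variety $Y$, and $I$ is dense in $(-2,2)$.
Then no proper closed analytic subset of $Y$ contains $h^{-1}(I)$.
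\end{lemma}

\begin{proof}
Let $Y^\circ$ be the complement of the critical locus of $h$.
Suppose $h$ omits $(-2,2)$ on $Y^\circ$.
Composing with a conformal embedding of $\CC\setminus[-1,1]$ in the disc gives a bounded nonconstant holomorphic function on $Y^\circ$.
By Riemann's theorem it extends to $Y$, and then to a smooth compactification of $Y$, which is absurd.
So $h$ is a local coordinate at some point where its value lies in $(-2,2)$.
A holomorphic function near that point which vanishes on $h^{-1}(I)$ is zero, and $Y$ is connected.
\end{proof}

Let us say that an irreducible closed analytic set $W\subseteq X$ is {\em adapted} to $\gamma$ if either $f_\gamma$ is constant on $W$, or $\xi_\gamma$ is tangent to the smooth locus of $W$.

\begin{lemma}
\label{twist}
An irreducible closed subvariety $W$ of $M$ that is stable under a nonzero power of $\tau_\gamma$ is adapted to $\gamma$.
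\end{lemma}

\begin{proof}
Suppose $f_\gamma$ is nonconstant on $W$.
If $\rho$ is a smooth point of $W$ with $f_\gamma(\rho)\in I_1$, then $W$ contains $\rho_s$ for $|s|=1$, and so $\xi_\gamma(\rho)\in T_\rho W$.
Now apply Lemma~\ref{liouville} to the smooth locus of $W$.
\end{proof}

\begin{lemma}
\label{span}
If $W$ is adapted to every simple loop then $W$ is a point or $W=X$.
\end{lemma}

\begin{proof}
Assume $\dim W>0$, and let $k_0:=\QQ(e^{\pi i\theta_1},\dots,e^{\pi i\theta_n})$.
By Baire's theorem we can fix a smooth point $\rho\in W$ with the following property: any polynomial over $k_0$ in the trace functions that is nonconstant on $W$ has a value at $\rho$ transcendental over $k_0$.
Call a basis {\em active} if $f(g_1g_2)$ is nonconstant on $W$.
Active bases exist by Fact~\ref{traces}(a).

Given an active basis, normalise $P:=R_1R_2=\diag(\lambda,\lambda^{-1})$.
Then $\lambda$ is transcendental over $k_0$.
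As $W$ is adapted to $g_1g_2$, it contains $\rho_s$ for $s$ near $1$, and hence for all $s\in\CC^*$.
From $\tr R_1=a_1$ and $\tr(R_1^{-1}P)=a_2$ we get
\begin{equation}
\label{diagonal}
(R_1)_{11}=\frac{\lambda a_1-a_2}{\lambda-\lambda^{-1}},\qquad
(R_1)_{22}=\frac{a_2-\lambda^{-1}a_1}{\lambda-\lambda^{-1}}.
\end{equation}
By transcendence their product is not $1$.
So both off-diagonal entries of $R_1$ are nonzero, and the same goes for $R_2=R_1^{-1}P$.
Hence, by~\eqref{laurent},
\begin{itemize}
\item[($*$)]
if $j\geq3$ and $R_j$ is not diagonal, then $f(g_1g_j)$ and $f(g_2g_j)$ are nonconstant on $W$.
\end{itemize}
We improve the basis in three steps.

Call an active basis {\em monomial} if each of $R_3,\dots,R_n$ is diagonal or antidiagonal.
In that case the number of antidiagonal ones is even, as the product is $P^{-1}$, and it is nonzero, as $\lambda\notin k_0$.
These matrices have trace zero.
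If $R_j$ is one of them then, by~($*$), the pair $(g_2,g_j)$ begins an active basis in which $a_2=0$.
Should that basis be monomial too, the same operation yields an active basis with $a_1=a_2=0$.
This one is not monomial, since at most three of the $a_i$ vanish.
So we may assume that our active basis is not monomial.

Secondly, we arrange that none of $R_3,\dots,R_n$ is diagonal.
Let $Q$ be one of them that is neither diagonal nor antidiagonal, and suppose $D$ is a diagonal one.
Move $D$ next to $Q$ by Hurwitz moves that leave $D$ unchanged.
This only conjugates the other matrices by diagonal ones.
One more move replaces $D$ by $Q^{\pm1}DQ^{\mp1}$, which is not diagonal because $D$ has distinct eigenvalues.
Repeating this, we remove all the diagonal matrices.

Thirdly, we arrange that $\delta_j:=\tr\big((R_1R_2-R_2R_1)R_j\big)$ is nonzero for all but at most one $j\geq 3$.
The off-diagonal entries of $R_1R_2-R_2R_1=P-R_1^{-1}PR_1$ are
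$$-(\lambda-\lambda^{-1})(R_1)_{12}(R_1)_{22}\quad\text{and}\quad(\lambda-\lambda^{-1})(R_1)_{21}(R_1)_{11}.$$
If $(a_1,a_2)\neq(0,0)$ then both are nonzero by~\eqref{diagonal}.
So every $\delta_j$ is nonconstant on $W$ by~\eqref{laurent}, and hence nonzero at $\rho$.
Suppose instead that $a_1=a_2=0$.
At most one further $a_j$ vanishes, so we are done unless $\delta_j=0$ for some $j\geq 3$ with $a_j\neq0$.
Move that $g_j$, unchanged, to the third place.
Now $R_1$ is antidiagonal and $R_1R_2-R_2R_1=P-P^{-1}$.
So $\delta_3=0$ says that both diagonal entries of $R_3$ equal $a_3/2$, whence
$$\tr(R_1R_2R_3)=(\lambda+\lambda^{-1})a_3/2\neq0.$$
The basis $(g_2,g_3,\dots,g_n,g_1)$ is active by~($*$).
Were it monomial, counting the vanishing $a_i$ would show that $R_1$ is antidiagonal when $R_2R_3$ is diagonalised, forcing $\tr(R_1R_2R_3)=0$.
So it is not monomial.
Applying the second step to it, we are in the case $(a_1,a_2)\neq(0,0)$.

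For the resulting basis, the functions $f(g_1g_2)$, $f(g_1g_j)$ and $f(g_2g_j)$, for $j\geq3$, are all nonconstant on $W$.
So their Hamiltonian vector fields are tangent to $W$.
It remains to show that their differentials span $T_\rho^*X$, for then $\dim W=\dim X$.

Take a first order deformation of $(R_1,\dots,R_n)$ on which all these differentials vanish.
After conjugating, $P$ is undeformed.
By~\eqref{diagonal}, so are the diagonal entries of $R_1$, and therefore so is the product of its off-diagonal entries.
After a further diagonal conjugation, $R_1$ and $R_2$ are undeformed.
For $j\geq 3$, the derivative of $R_j$ is then orthogonal, for the trace form, to $1$, $R_1$, $R_2$ and $R_j^{-1}=a_j-R_j$.
If $\delta_j\neq0$ these four matrices are linearly independent, and so $R_j$ is undeformed.
The one possible exception is taken care of by $R_1\cdots R_n=1$.
\end{proof}

One more lemma about twists is needed, for geometric triviality.

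\begin{lemma}
\label{commute}
If a biholomorphism $\phi$ of $X$ commutes with $\tau_\gamma^m$ for some $m\geq1$, then $f_\gamma\circ\phi=\pm f_\gamma$.
\end{lemma}

\begin{proof}
Write $\gamma=g_1\cdots g_l$, $f:=f_\gamma$ and $F:=f\circ\phi$.
There is a finite set $\Sigma\ni\pm2$ such that, when $f(\rho)\notin\Sigma$, neither $R_1,\dots,R_l$ nor $R_{l+1},\dots,R_n$ are all diagonal.
For such $\rho$ the map $s\mapsto\rho_s$ is injective.
Indeed, a matrix conjugating $\rho_s$ to $\rho_{s'}$ commutes with $\rho(\gamma)$ and with $R_{l+1},\dots,R_n$, so it is scalar, and then $s=s'$.
Also, as $\rho$ is irreducible, \eqref{laurent} is nonconstant in $s$ for some $Q$ and $Q'$.
So the orbit of $\rho$ under the group generated by $\tau_\gamma^m$ is unbounded unless $|\lambda|=1$.

Suppose $f(\rho)=\lambda+\lambda^{-1}\in I_1\setminus\Sigma$ and $F(\rho)=\mu+\mu^{-1}\notin\Sigma$.
The orbit closure of $\rho$ is a circle on which $\tau_\gamma^m$ is the rotation by $\lambda^{2m}$.
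Its image under $\phi$ is the orbit closure of $\phi(\rho)$.
So $|\mu|=1$, and $\phi$ conjugates that rotation to the rotation by $\mu^{2m}$.
Hence $\mu^{2m}=\lambda^{\pm2m}$.
That is, $F(\rho)=\zeta\lambda+(\zeta\lambda)^{-1}$ for some $\zeta$ with $\zeta^{2m}=1$, and so
\begin{equation}
\label{square}
\big(2F-(\zeta+\zeta^{-1})f\big)^2=(\zeta-\zeta^{-1})^2(f^2-4)
\end{equation}
at $\rho$.
Thus $f^{-1}(I_1\setminus\Sigma)$ is covered by $F^{-1}(\Sigma)$ and the finitely many analytic sets defined by~\eqref{square}.
By Lemma~\ref{liouville}, one of the equations~\eqref{square} holds on all of $X$.

If $\zeta=\pm1$ we are done.
Otherwise $f^2-4$ has a holomorphic square root, and $f=\lambda+\lambda^{-1}$ for a holomorphic function $\lambda:X\to\CC^*$.
Take an algebraic curve in $X$ on which $f$ is nonconstant.
Along a small loop about a pole of $f$ on this curve, $\lambda$ has nonzero winding number.
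This is impossible, as $X$ is simply connected.
\end{proof}

Here is what we take from~\cite{fjm}, where $\DCF_{0,N}$ is among the theories covered.
The form we need is found in the proof there rather than in the statement, so we explain how to extract it.

\begin{fact}
\label{lines}
Suppose $p$ is the type over $K^{\alg}$ of an element of $S$, and $U(p)>1$.
Then one of the following holds.
\begin{itemize}
\item[(a)]
There are $y_0,y_1\models p$ with $0<\trdeg(y_0/K(y_1))<\trdeg(y_0/K)$.
\item[(b)]
There are $y_0,y_1,y_2\models p$, with $y_1,y_2$ independent, such that the locus of $y_0$ over $K(y_1,y_2)^{\alg}$ is an irreducible curve passing through $y_1$ and $y_2$.
\end{itemize}
\end{fact}

\begin{proof}
The type $p$ has finite rank, and the failure of~(a) says that its degree of nonminimality exceeds~$1$.
By~\cite[Lemma~2.3]{fjm} and the discussion following it, $p$ is then interalgebraic with a type $q$, internal to the constants, whose distinct realisations are independent and whose binding group is $2$-transitive.
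By Knop's theorem, $q(\U)$ is in definable bijection with a projective or affine space over the constants, in such a way that the binding group takes lines to lines.
The line through two distinct points is definable over $K^{\alg}$ and those points; see~\cite[Claim~2.4]{fjm} and the paragraph after it.

Fix such a line $\ell$, and let $L$ be the algebraic closure of $K$ together with a code for $\ell$.
Let $c$ be generic in $\ell$ over $L$, and let $y\models p$ be interalgebraic with $c$ over $K^{\alg}$.
The locus $C$ of $y$ over $L$ is an irreducible curve.
Let $(y_i,c_i)$, for $i=0,1,2$, be realisations of $\tp(y,c/L)$ independent over $L$.
Since $c_1\neq c_2$, the points $y_1,y_2$ are independent over $K$, and $L\subseteq K(y_1,y_2)^{\alg}$.
So $C$ is the locus of $y_0$ over $K(y_1,y_2)^{\alg}$, and it contains $y_1$ and $y_2$.
\end{proof}

We can now prove strong minimality.
Suppose $y\in S$ is transcendental.
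By~(ii), $Z(y)$ is stable under a nonzero power of every Dehn twist, so $Z(y)=M$ by Lemmas~\ref{twist} and~\ref{span}.
Hence all transcendental elements of $S$ realise one type $p$ over $K^{\alg}$, of transcendence degree $2N$.
It suffices to show that $U(p)=1$, which we do by excluding both cases of Fact~\ref{lines}.

\begin{claim}
Case~(a) does not occur.
\end{claim}

\begin{proof}
Let $Z:=Z(y_0,y_1)\subseteq M^2$.
Let $Z^\circ$ be the dense Zariski open set of smooth points of $Z$ at which the second projection is a submersion.
For $z=(x,b)\in Z^\circ$, let $E_z\subseteq T_xM$ be the tangent space to the fibre $Z_b$.
Its dimension $e$ satisfies $0<e<2N$.

Fix a simple loop $\gamma$, and suppose $f_\gamma(b)\in I_0$.
Some nonzero power of $\tau_\gamma$ preserves $Z$, fixes $b$, and preserves each irreducible component of $Z_b$.
By Lemma~\ref{twist}, either $df_\gamma$ vanishes on $E_z$ or $\xi_\gamma(x)\in E_z$.
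Each of these two conditions defines a closed analytic subset of $Z^\circ$.
By Lemma~\ref{liouville}, applied to the function $(x,b)\mapsto f_\gamma(b)$, one of them holds on all of $Z^\circ$.

Now take any $(x,b)\in Z^\circ$.
The component of $Z_b$ through $x$ has dimension $e$ and is adapted to every simple loop.
This contradicts Lemma~\ref{span}.
\end{proof}

\begin{claim}
Case~(b) does not occur.
\end{claim}

\begin{proof}
Let $Z:=Z(y_0,y_1,y_2)\subseteq M\times M^2$.
For all $b=(b_1,b_2)$ in a dense Zariski open subset of $M^2$, the fibre $Z_b$ has an irreducible component $W$ of dimension one through $b_1$ and $b_2$.
Fix one simple loop $\gamma$.
Applying Lemma~\ref{liouville} to one coordinate after the other, choose such a $b$ with $f_\gamma(b_1)$ and $f_\gamma(b_2)$ distinct elements of $I_0$.
Then $W$ is stable under a nonzero power of $\tau_\gamma$, and $f_\gamma$ is nonconstant on it.
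By Lemma~\ref{twist}, $\xi_\gamma$ is tangent to $W$.
At a smooth point of $W$ where $d(f_\gamma|_W)\neq0$, the vector $\xi_\gamma$ is nonzero and so spans the tangent line.
But $df_\gamma(\xi_\gamma)=0$, a contradiction.
\end{proof}

So $S$ is strongly minimal.
In particular, every tuple from $S$ has transcendence degree over $K$ divisible by $2N$.

We turn to geometric triviality.
Suppose $y_1,\dots,y_k$ are transcendental and not independent, while every proper subfamily is independent.
We must show that $k=2$.
Let $Z:=Z(y_1,\dots,y_k)$.
By strong minimality, each of the $k$ projections $Z\to M^{k-1}$ is dominant and generically finite.

\begin{claim}
\label{graph}
Each of these projections exhibits $Z$ as the graph of a holomorphic map $X^{k-1}\to X$.
\end{claim}

\begin{proof}
Consider the corresponding projection of the family $\mathcal Z$ over $B'$.
Let $\mathcal D$ be the set of points in the target with no neighbourhood over which this projection is finite and \'etale.
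It is a proper Zariski closed set, and it is the same whether we use Zariski or analytic neighbourhoods.
As the projection is analytically a product locally over $B'$, the set $\mathcal D$ is a union of leaves.
The components of its geometric generic fibre are therefore loci of tuples from $S$, and so have codimension at least $2N\geq2$.
The same bound holds for its fibre $D\subseteq M^{k-1}$.

It follows that $M^{k-1}\setminus D$ is simply connected.
Over it, the irreducible variety $Z$ is a connected finite covering, and hence the graph of a holomorphic map to $X$.
As $X$ is affine, this map extends holomorphically across $D$.
Taking closures, $Z$ is the graph of the extension.
\end{proof}

Hence, for each $b\in X^{k-2}$, the set $\{(x,x'):(x,x',b)\in Z\}$ is the graph of a biholomorphism $\phi_b$ of $X$, and $\phi_b(x)$ is holomorphic in $(x,b)$.
Fix a simple loop $\gamma$.
If every coordinate of $b$ lies in $f_\gamma^{-1}(I_0)$, then $\phi_b$ commutes with a nonzero power of $\tau_\gamma$.
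For such $b$, Lemma~\ref{commute} gives $f_\gamma(\phi_b(x))^2=f_\gamma(x)^2$.
By Lemma~\ref{liouville}, applied to each coordinate of $b$ in turn, this holds for all $b$.
Since $X^{k-1}$ is connected, there is a sign $\epsilon_\gamma$, not depending on $b$, with
$$f_\gamma\circ\phi_b=\epsilon_\gamma f_\gamma.$$
The $f_\gamma$ separate points by Fact~\ref{traces}(a), so $\phi:=\phi_b$ does not depend on $b$.
The projection of $Z$ to the first two coordinates is thus the graph of $\phi$.
So $y_1$ and $y_2$ are not independent, and $k=2$.

The first clause of the Theorem is proved.

For the second clause, suppose $n\geq5$, and choose a basis in which $a_1,\dots,a_{n-1}$ are nonzero.
It suffices to show that the map $\phi$ just found is the identity.
For then $Z$ is the diagonal, hence so is $\mathcal Z$, and $y_1=y_2$.

Put $u:=f(g_1g_2)$, $v:=f(g_2g_3)$ and $w:=f(g_1g_2g_3)$, and let $\epsilon_u,\epsilon_v,\epsilon_w$ be the signs by which $\phi$ multiplies them.
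Normalise $R_1R_2=\diag(\lambda,\lambda^{-1})$.
The diagonal entries of $(\lambda-\lambda^{-1})R_2$ are $\lambda a_2-a_1$ and $a_1-\lambda^{-1}a_2$.
Those of $(\lambda-\lambda^{-1})R_3$ are $w-\lambda^{-1}a_3$ and $\lambda a_3-w$.
So, by~\eqref{laurent}, the constant term of the Laurent polynomial $v(\rho_s)$ is
$$\beta:=\frac{u(a_1a_3+a_2w)-2(a_1w+a_2a_3)}{u^2-4}.$$
Let $\tau$ be a nonzero power of $\tau_{g_1g_2}$ that commutes with $\phi$.
If $u(\rho)\in I_1$ then $\beta(\rho)$ is the limit of the averages of $v$ along the $\tau$-orbit of $\rho$.
The same is true at $\phi(\rho)$, as $I_1=-I_1$.
Hence $\beta\circ\phi=\epsilon_v\beta$ on $u^{-1}(I_1)$.
By Lemma~\ref{liouville} we get the identity
\begin{equation}
\label{signs}
\begin{split}
\epsilon_uu(a_1a_3+\epsilon_wa_2w)&-2(\epsilon_wa_1w+a_2a_3)\\
&=\epsilon_v\big(u(a_1a_3+a_2w)-2(a_1w+a_2a_3)\big)
\end{split}
\end{equation}
on $X$.
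Now $u$ and $w$ are algebraically independent by Fact~\ref{traces}(b), and $a_1a_2a_3\neq0$.
Comparing the coefficients of $1$, $u$ and $w$ gives $\epsilon_v=\epsilon_u=\epsilon_w=1$.
The same argument applies to a basis beginning with $(g_i,g_j,g_k)$, for any $i<j<k<n$.
So $\phi$ fixes all the generators in Fact~\ref{traces}(a), and is the identity.
\qed

\bigskip
\section{Some remarks on the hypotheses}
\label{hypotheses}

\noindent
The restrictions on half-integer exponents are forced.
Suppose $N\geq2$ and $\theta$ is nonspecial, and let $J$ be a set of two or four punctures with $\theta_j\in\frac12+\ZZ$ for $j\in J$.
Changing the sign of $R_j$ for $j\in J$ is an automorphism of $X$ that commutes with $\Gamma$.
It is not the identity, as it changes the sign of $f(g_ig_j)$ for $i\notin J$ and $j\in J$.
It is algebraic on $\M$, being the tensor product with a connection of rank one followed by elementary transformations.
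So a generic solution is interalgebraic with a different one, and the second clause fails.
If $|J|=4$, the fixed locus contains the two-dimensional family of representations with $R_j$ antidiagonal for $j\in J$ and diagonal otherwise.
It is therefore a proper invariant subvariety of positive dimension.
Since every leaf meets $V\times B$ by~\cite{heu}, the system $\G(\theta)$ is not strongly minimal.

When $N=1$, nonspecial exponents cannot all lie in $\frac12+\ZZ$.
So the Theorem gives geometric triviality of the sixth Painlev\'e equation for all nonspecial exponents, and not only for generic ones.
In that case~\eqref{signs} holds with $w=a_4$ and $\epsilon_w=1$.
It shows that distinct transcendental solutions are independent whenever none of $a_1a_2+a_3a_4$, $a_1a_3+a_2a_4$ and $a_1a_4+a_2a_3$ vanishes.

We have not treated special exponents, irregular singularities, or Schlesinger systems of higher rank, and we do not determine the algebraic solutions.

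Finally, the base can be made much smaller.
Beyond Fact~\ref{rh}, which restricts to subvarieties of $B$, the only property of $B$ that we used is~(ii).
So the same proof, carried out in $\DCF_{0,d}$, gives the following:

\begin{theorem}
Let $B_0\subseteq B$ be a smooth irreducible locally closed subvariety of dimension $d$ such that the image of $\pi_1(B_0)$ has finite index in $\Gamma$.
Suppose $\theta$ is nonspecial.
\begin{itemize}
\item[(a)]
If at most three of the $\theta_i$ lie in $\frac12+\ZZ$, then the restriction of $\G(\theta)$ to $B_0$ is strongly minimal and geometrically trivial over $\CC(B_0)$.
\item[(b)]
If $N\geq2$ and at most one $\theta_i$ lies in $\frac12+\ZZ$, then any $m$ distinct solutions of the restriction, none of them algebraic over $\CC(B_0)$, generate an extension of $\CC(B_0)$ of transcendence degree $2Nm$.
\end{itemize}
\end{theorem}

By Zariski's theorem on fundamental groups, this applies to the intersection of $B$ with a general line in $\CC^N$.
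The restriction is then an ordinary differential equation of order $2N$.

\end{document}
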